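# Energy cost of vortex crossing in a fully relaxed Abrikosov lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free energy $U_n$ needed to make $n$ vortex lines meet at a point in an infinite triangular lattice. We use Ginzburg-Landau theory in the lowest Landau level and leave every line free to move. For two lines we prove that $U_2<0.42\,|\alpha_T|^{3/2}k_BT$. The best earlier coefficient for an isolated two-line crossing, obtained by Dodgson and Moore and thought to be nearly exact, is $0.58$. For many lines we prove matching upper and lower bounds, $U_n=[\sqrt2\,n/(3\beta_A)+O(\sqrt n)]\,|\alpha_T|^{3/2}k_BT$, where $\beta_A$ is the Abrikosov parameter. The lower bound uses the recently constructed sharp Fourier certificate for the triangular lattice.

## I. Introduction

Whether a thermally agitated array of vortices can shed its entanglements depends on the free energy needed to push one line through another. This energy enters transport theories through an Arrhenius factor, so a moderate change in it has a large effect. Here we consider it for an infinite lattice in which all the lines can respond. We treat first a pair of lines and then a bundle of arbitrary size.

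Early estimates were made in London theory [1,2], which does not describe overlapping cores. Moore and Wilkin [3] used the lowest Landau level (LLL) approximation for a system of just two vortices. In units of $|\alpha_T|^{3/2}k_BT$ they found $0.33$ on a sphere and $0.37$ in a periodic cell. Dodgson and Moore [4] then treated an isolated crossing in the infinite lattice, with the surrounding lines held fixed. They obtained $0.58$ for two lines and $0.51$ for three. Releasing two neighbouring lines left the first figure unchanged, and they concluded that it was close to exact. We know of no later improvement on these values.

We shall show that the two-line energy is at least 27% smaller than their figure. Instead of displacing chosen zeros, we vary the amplitudes of a few Landau orbitals, which moves all the zeros together and reduces the energy to finite sums. We then determine the $n$-line energy exactly to leading order in $n$. This needs a lower bound valid for every configuration. Our starting point for it is the Gaussian certificate of Ref. [5], which Di Fratta and Slastikov [6] and Cheng [7] used to prove that the triangular lattice is the LLL ground state.

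## II. Review of Ginzburg-Landau results

We follow the notation of Ref. [3]. Below the $H_{c2}$ line we measure $|\psi|^2$ in units of $|\alpha_H|/\beta$, and the height $h$ along the field in units of $\hbar/\sqrt{2m_c|\alpha_H|}$. The transverse coordinate $z$ is scaled so that a flux quantum occupies area $\pi$, and we write $dA=d^2z/\pi$. The free energy density is then $|\partial_h\psi|^2-|\psi|^2+\frac12|\psi|^4$, and the unit of energy is

$$
\frac{\hbar\Phi_0|\alpha_H|^{3/2}}{\beta B\sqrt{2m_c}}=\frac14|\alpha_T|^{3/2}k_BT. \tag{1}
$$

At each height an LLL field has an expansion in orthonormal orbitals,

$$
\psi=\sum_{j\ge0}v_je_j,\qquad e_j=\frac{z^j}{\sqrt{j!}}\,e^{-|z|^2/2}. \tag{2}
$$

At least $n$ vortices coincide at the origin precisely when $v_0=\dots=v_{n-1}=0$.

Let $\Lambda$ be the triangular lattice of cell area $\pi$, whose spacing satisfies $l^2=2\pi/\sqrt3$. An Abrikosov state $\psi_A$ has its zeros on a translate of $\Lambda$. The spatial means of $|\psi_A|^2$ and $|\psi_A|^4$ both equal $1/\beta_A$, where

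$$
\beta_A=\sum_{\xi\in\Lambda}e^{-|\xi|^2}=1.159595\ldots
$$

We write $\psi=\psi_A+\phi$, with $\phi$ any square-integrable LLL field. Since $\psi_A$ is stationary, the excess energy per unit length has no term linear in $\phi$:

$$
W(\phi)=\int dA\left[(2|\psi_A|^2-1)|\phi|^2+{\rm Re}(\bar\psi_A^2\phi^2)+2|\phi|^2{\rm Re}(\bar\psi_A\phi)+\tfrac12|\phi|^4\right]. \tag{3}
$$

LLL fields obey $|\phi(z)|\le\|\phi\|$, so $W$ is continuous in the $L^2$ norm. The energy of a defect is

$$
F[\phi]=\int_{-\infty}^\infty dh\,\left[\|\partial_h\phi\|^2+W(\phi)\right]. \tag{4}
$$

We define $u_n$ as the infimum of $F$ subject to $v_0=\dots=v_{n-1}=0$ at $h=0$. The infimum runs over all positions of the lattice and all $\phi$ with $\int(\|\phi\|^2+\|\partial_h\phi\|^2)\,dh<\infty$. The crossing energy is

$$
U_n=\tfrac14u_n|\alpha_T|^{3/2}k_BT .
$$

The crossing configurations of Ref. [4] belong to this class, so the values found there are upper bounds on the same quantity.

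## III. Determination of the crossing energy

### A. For two lines

Put the origin midway between two neighbouring vortices, which lie at $z=\pm l/2$. Then $\psi_A=\sum a_je_j$ contains only even $j$, and the $a_j$ can be taken real. A double zero is produced simply by removing the orbital $e_0$. We let four further orbitals relax, over a longer distance along the field:

$$
\phi=-a_0\tau\,e_0+\nu\chi,\qquad \tau=t^2,\quad \nu=2t-t^2,\quad t=e^{-\lambda|h|}, \tag{5}
$$

$$
\chi=\sum_jc_je_j=-0.35\,e_2+0.25\,e_4+0.13\,e_6+0.12\,e_{10}. \tag{6}
$$

At $h=0$ we have $v_0=v_1=0$ and $v_2\ne0$, so exactly two lines meet. Near this height their separation is proportional to $|h|^{1/2}$, as in Refs. [3,4].

Appendix A 1 gives $a_0^2=1.15470$ and

$$
\begin{aligned}
W={}&0.04024\,\nu^2+0.01234\,\nu^3+0.00352\,\nu^4\\
&-\tau\,(0.30784\,\nu+0.08122\,\nu^2+0.00368\,\nu^3)\\
&+\tau^2(1.52078+0.18953\,\nu+0.04019\,\nu^2)\\
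&-1.33333\,\tau^3+0.33333\,\tau^4 .
\end{aligned} \tag{7}
$$

Changing variable from $h$ to $t$ in Eq. (4), we find

$$
F=2\lambda\mathcal K+\frac{2\mathcal V}{\lambda},\qquad
\mathcal K=a_0^2+\tfrac13\|\chi\|^2=1.2268,\qquad
\mathcal V=\int_0^1W\,\frac{dt}t .
$$

The eleven monomials of Eq. (7), taken in order, have integrals

$$
\tfrac{11}{12},\ \tfrac7{10},\ \tfrac{163}{280};\qquad
\tfrac5{12},\ \tfrac{11}{30},\ \tfrac{93}{280};\qquad
\tfrac14,\ \tfrac7{30},\ \tfrac{37}{168};\qquad
\tfrac16,\ \tfrac18 .
$$

Hence $\mathcal V=0.1410$. The Appendix shows that the error in this number is below $4\times10^{-4}$. The choice $\lambda=(\mathcal V/\mathcal K)^{1/2}\simeq0.34$ gives

$$
u_2\le4\sqrt{\mathcal K\mathcal V}<4\sqrt{1.2269\times0.1414}<1.67,
$$

and therefore

$$
\boxed{\,U_2<0.42\,|\alpha_T|^{3/2}k_BT.\,} \tag{8}
$$

### B. For many lines

We begin with an upper bound. Take any position of the lattice, and let $\psi_n$ be the sum of the terms $j<n$ in the expansion (2) of $\psi_A$. Set

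$$
\phi=-t\,\psi_n,\qquad t=1-\tanh(|h|/\sqrt2).
$$

This satisfies the crossing condition. In Appendix A 2 we show that, uniformly for $0\le t\le1$,

$$
\|\psi_n\|^2=\frac n{\beta_A}+O(\sqrt n),\qquad
W(-t\psi_n)=\frac n{2\beta_A}\,t^2(2-t)^2+O(t^2\sqrt n). \tag{9}
$$

Integration over $h$ gives $u_n\le4\sqrt2\,n/(3\beta_A)+O(\sqrt n)$.

We must now show that no rearrangement of the lattice, however distant or complicated, does better at this order. Let

$$
s^2=\sum_{j<n}|v_j|^2,\qquad s\ge0 .
$$

The main step, also proved in Appendix A 2, is that $W\geq0$ and that for large $n$

$$
W(\phi)\ge\frac{(s_0^2-s^2)^2}{2I}\qquad\text{whenever }s\le s_0. \tag{10}
$$

The positive numbers $s_0$ and $I$ depend only on $n$, and satisfy

$$
s_0^2=\frac n{\beta_A}+O(\sqrt n),\qquad I\le\frac n{\beta_A}+O(\sqrt n). \tag{11}
$$

Consider any admissible $\phi$. We have $s=0$ at $h=0$, and $|ds/dh|\le\|\partial_h\phi\|$. As $h\to\pm\infty$, $W$ tends to zero, so Eq. (10) forces $\liminf s\ge s_0$. We now use the standard estimate for a domain wall [8],

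$$
\|\partial_h\phi\|^2+W\ge2\,|ds/dh|\sqrt W .
$$

Integrating on both sides of the crossing gives

$$
F\ge\frac4{\sqrt{2I}}\int_0^{s_0}(s_0^2-s^2)\,ds
=\frac{4\sqrt2}3\,\frac{s_0^3}{\sqrt I}
\ge\frac{4\sqrt2}{3\beta_A}\,n-O(\sqrt n).
$$

The two bounds agree, and we obtain

$$
\boxed{\,U_n=\left[\frac{\sqrt2}{3\beta_A}\,n+O(\sqrt n)\right]|\alpha_T|^{3/2}k_BT,\qquad \frac{\sqrt2}{3\beta_A}=0.4065\ldots\,} \tag{12}
$$

## IV. Comparison with earlier results

Equation (8) lies below both the two-line value $0.58$ and the three-line value $0.51$ of Ref. [4]. In that work two zeros are moved by multiplying $\psi_A$ by $(z^2-a^2)/(z^2-l^2/4)$. This disturbs the order parameter with a tail falling only as $z^{-2}$, whereas the field (5) has a Gaussian tail. Even with $\chi=0$, the calculation of Sec. III A gives the coefficient $0.48$.

It was also suggested in Ref. [4] that three lines would still cross more cheaply than two after full relaxation. This cannot happen. Adding a small multiple of $e^{-|h|}e_2$ turns a triple zero at the origin into a double zero, with an arbitrarily small change of energy. Equation (8) supplies an explicit two-line crossing cheaper than their three-line one.

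The values $0.33$ and $0.37$ of Ref. [3] refer to different systems, and are not bounds on $U_2$. In the periodic cell, every line of the lattice takes part in a crossing at the same height. The result also depends strongly on the shape of the cell. For example, in a hexagonal cell with two flux quanta the crossing energy is exactly zero (see the remark after Eq. (A7)).

For comparison with London theory we use the relation $c_L^2=3.13|\alpha_T|^{-3/2}$ of Ref. [3] for the Lindemann number. At melting, Eq. (8) gives $U_2/k_BT<1.32/c_L^2$, in place of $1.8/c_L^2$ from Ref. [4]. The London estimates quoted in Ref. [3] are $0.75/c_L^2$ and $0.24/c_L^2$, though they apply to a different range of fields.

## V. Discussion

At $\alpha_T=-8$, the estimate of the melting line used in Ref. [3], Eq. (8) gives $U_2<9.6\,k_BT$ instead of $13.1\,k_BT$. The factor $\exp(U_2/k_BT)$, which sets the distance between crossings along the field, is reduced by a factor of more than thirty.

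Equation (12) has a simple interpretation. The cheapest way, to leading order, to bring a large bundle to a point is to suppress superconductivity over the area which its flux occupies. The order parameter then recovers along the field as a one-dimensional kink. The correction is at most proportional to the perimeter of the bundle. It matters for small bundles: the crossing of six lines with a central seventh in Ref. [4] has coefficient $1.38$, about half the leading term of Eq. (12).

Our results have two limitations. For two lines we have only an upper bound, and we have not obtained a lower bound of comparable size. Also, like Refs. [3,4], we compute the least energy of a configuration with coincident zeros and do not include the entropy of fluctuations about it. The lower bound in Eq. (12) uses the theorem of Ref. [5] stated below. The upper bounds are independent of it.

## Appendix A: Details of the crossing energy calculations

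We use the magnetic translations $T_\xi\psi(z)=e^{i\,{\rm Im}(z\bar\xi)}\psi(z-\xi)$. Multiplication by $e^{2i\,{\rm Im}(z\bar\xi)}$, followed by projection onto the LLL, equals $e^{-|\xi|^2/2}T_\xi$. For $k\ge j$ and $x=|\xi|^2$,

$$
\langle e_j,T_\xi e_k\rangle=\sqrt{j!/k!}\;(-\xi)^{k-j}\,e^{-x/2}L_j^{(k-j)}(x), \tag{A1}
$$

where $L_j^{(k-j)}$ is a Laguerre polynomial.

### 1. For two lines

**The lattice coefficients.** With the origin at the midpoint of a bond, the standard Fourier series of the lattice density [9] reads

$$
|\psi_A|^2=\frac1{\beta_A}\sum_{m,m'}(-1)^{m(m'+1)}e^{-|\xi|^2/2}e^{2i\,{\rm Im}(z\bar\xi)},
\qquad \xi=l(m+m'e^{i\pi/3}). \tag{A2}
$$

Putting $q=e^{-l^2/2}=0.1630335$ and $z=0$ gives

$$
a_0^2=\beta_A^{-1}(1+2q+2q^3+6q^4+4q^7+\cdots)=1.154701 .
$$

In terms of the Weierstrass functions of $\Lambda$,

$$
\psi_A=a_0\,g(z)e^{-|z|^2/2},\qquad g(z)=e^{-lz/2}\,\frac{\sigma(z+l/2)}{\sigma(l/2)} .
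$$

The function $g$ is even, and $(\ln g)''=-\wp(z+l/2)$. The triangular lattice has $\wp''=6\wp^2$, so

$$
gg''''-4g'g'''+3g''^2=0,\qquad g(0)=1,\qquad g''(0)=-\varepsilon,
$$

$$
\varepsilon=\wp(l/2)=\frac{\sqrt3\,\Gamma(1/3)^6}{2^{11/3}\pi^3}=1.625964 .
$$

Solving by power series gives $a_m=a_0\gamma_m\varepsilon^{m/2}/\sqrt{m!}$, with the integers $\gamma_m$ of Table I.

**The quartic integrals.** For two fields with coefficients $v_j$ and $v_j'$, define

$$
[\psi,\psi']_m=\sum_{j=0}^m\left[\binom mj2^{-m-1}\right]^{1/2}v_jv'_{m-j}.
$$

Since $\int|z|^{2m}e^{-2|z|^2}dA=m!/2^{m+1}$, we have

$$
\int\bar\psi_1\bar\psi_2\psi_3\psi_4\,dA=\sum_m\overline{[\psi_1,\psi_2]_m}\,[\psi_3,\psi_4]_m . \tag{A3}
$$

We need the three sequences

$$
S_m=[\psi_A,\psi_A]_m,\qquad X_m=[\psi_A,\chi]_m,\qquad Y_m=[\chi,\chi]_m .
$$

Only even $m\le20$ will occur.

**Table I.** Coefficients for the two-line crossing.

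| $m$ | $\gamma_m$ | $a_m$ | $S_m$ | $X_m$ | $Y_m$ |
|---:|---:|---:|---:|---:|---:|
| 0 | 1 | 1.07457 | 0.81650 | 0 | 0 |
| 2 | −1 | −1.23547 | −0.93875 | −0.13297 | 0 |
| 4 | −3 | −1.73969 | 0 | 0.23473 | 0.05304 |
| 6 | 3 | 0.51644 | 1.56965 | 0.11505 | −0.05991 |
| 8 | −39 | −1.45876 | 0.68210 | −0.24064 | 0.00183 |
| 10 | 135 | 0.86545 | 0 | 0.04745 | 0.02081 |
| 12 | 2133 | 1.93518 | 1.19123 | −0.10759 | −0.00186 |
| 14 | 10827 | 1.18390 | −1.22036 | −0.09177 | 0.01049 |
| 16 | −85455 | −0.98073 | 0 | 0.08760 | 0.00771 |
| 18 | 1500687 | 1.60085 | −0.62188 | 0.02524 | 0 |
| 20 | −2879955 | −0.25625 | −0.86919 | 0.03463 | 0.00427 |

We also need the matrix $M_{jk}=\int|\psi_A|^2\bar e_je_k\,dA$. By Eq. (A2), $M$ is a sum of the unitary operators $T_\xi$ with weights $\pm e^{-|\xi|^2}/\beta_A$. Omitting all shells beyond the first therefore changes $M$, in operator norm, by at most

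$$
(\beta_A-1-6q^2)/\beta_A<10^{-4}. \tag{A4}
$$

By Eq. (A1), the terms retained are, for even $k\ge j$,

$$
M_{jk}\simeq\frac1{\beta_A}\left[\delta_{jk}+2q^3\left(2\cos\frac{\pi(k-j)}3-1\right)\sqrt{\frac{j!}{k!}}\;l^{k-j}L_j^{(k-j)}(l^2)\right].
$$

**Table II.** The symmetric matrix $M_{jk}$ with this truncation.

| $j\backslash k$ | 0 | 2 | 4 | 6 | 10 |
|---:|---:|---:|---:|---:|---:|
| 0 | 0.86984 | −0.03834 | −0.04015 | 0.01330 | −0.00493 |
| 2 | | 0.86480 | 0.03022 | 0.00193 | −0.02941 |
| 4 | | | 0.87252 | −0.00616 | −0.00144 |
| 6 | | | | 0.85335 | 0.00455 |
| 10 | | | | | 0.86626 |

**The potential.** Expanding Eq. (3) with the help of Eq. (A3) gives, for real $d$ and $\nu$,

$$
W(de_0+\nu\chi)=\sum_{i=2}^4W_i\nu^i+2d\sum_{i=1}^3R_i\nu^i+d^2\sum_{i=0}^2\mu_i\nu^i+a_0d^3+\tfrac14d^4 .
$$

Write $b_m=2^{-(m+1)/2}$. The tables give $\sum c_jM_{jk}c_k=0.18403$ and $\sum S_mY_m=-0.11152$, while $\|\chi\|^2=0.2163$. The coefficients are then

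$$
\begin{aligned}
W_2&=2\textstyle\sum c_jM_{jk}c_k-\|\chi\|^2+\sum S_mY_m=0.04024,\\
W_3&=2\textstyle\sum X_mY_m=0.01234,\\
W_4&=\tfrac12\textstyle\sum Y_m^2=0.00352,\\
R_1&=\textstyle\sum(2M_{0m}+b_mS_m)c_m=0.14324,\\
R_2&=\textstyle\sum b_m(Y_ma_m+2X_mc_m)=0.03779,\\
R_3&=\textstyle\sum b_mY_mc_m=0.00171,\\
\mu_0&=2M_{00}-1+\tfrac12a_0^2=1.31704,\\
\mu_1&=\textstyle\sum2^{1-m}a_mc_m=0.16414,\\
\mu_2&=\textstyle\sum2^{-m}c_m^2=0.03481 .
\end{aligned}
$$

Setting $d=-a_0\tau$ yields Eq. (7).

**Errors.** All these sums are finite, so the only errors are the truncation of $M$ and rounding. By Eq. (A4), the truncation changes $\mathcal V$ by at most

$$
2\times10^{-4}\left(\tfrac14a_0^2+\tfrac{11}{12}\|\chi\|^2\right)<10^{-4}.
$$

The table entries are accurate to $10^{-5}$, and the absolute values of the derivatives of $\mathcal V$ with respect to them add to less than 20. Including the rounding in Eq. (7) and in the final sum, the total error is below $4\times10^{-4}$.

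### 2. For many lines

Throughout this subsection $R=\sqrt n$, and $C$ denotes constants independent of $n$.

**The trial field.** Let $D$ be the disc $|z|<R$, and put $\delta=\psi_n-\psi_A1_D$. On a circle of radius $r<R$, the function $\delta$ contains only orbitals with $j\ge n$. For $r>R$ it contains only those with $j<n$. In both cases

$$
\frac{|e_j(r)|^2}{|e_j(R)|^2}\le\left(\frac rR\right)^{2n}e^{R^2-r^2}\le e^{-(r-R)^2},
$$

where we used $\ln(r/R)\le r/R-1$. Parseval's identity on the circles of radii $r$ and $R$ then bounds the angular mean of $|\delta|^2$ by $e^{-(r-R)^2}\sup|\psi_A|^2$.

On each circle $\psi_n$ is a partial sum of the Fourier series of the bounded function $\psi_A$. By M. Riesz's theorem, the angular mean of $|\psi_n|^6$ is therefore bounded independently of $r$ and $n$.

Replacing $\psi_n$ by $\psi_A1_D$ changes the integrand of $W(-t\psi_n)$ by at most $Ct^2|\delta|(1+|\psi_n|^3)$. The Schwarz inequality on each circle bounds the total change by

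$$
Ct^2\int_0^\infty e^{-(r-R)^2/2}\,r\,dr=O(t^2R).
$$

The same argument applies to $\|\psi_n\|^2$. By periodicity, the integrals of $|\psi_A|^2$ and $|\psi_A|^4$ over $D$ both equal $n/\beta_A+O(R)$. Substitution in Eq. (3) proves Eq. (9).

**The energy as a sum of squares.** For radial functions define

$$
\hat f(\xi)=\int f(\eta)\,e^{2i\,{\rm Im}(\eta\bar\xi)}\,dA(\eta),
$$

so that $e^{-|\xi|^2}$ is its own transform. We use the following theorem (Ref. [5], Theorem 1.2 at Gaussian parameter one), which makes the linear programming bound of Cohn and Kumar [10] sharp:

*There is a real radial Schwartz function $f$ with $f(\xi)\le e^{-|\xi|^2}$ and $\hat f(\xi)\ge0$ everywhere, and with equality in both at every nonzero point of $\Lambda$.*

Put $w=e^{-|\xi|^2}-f+\hat f\ge0$, regarded as a function of $x=|\xi|^2$. Poisson summation over $\Lambda$ gives $w(0)=\beta_A$. Also $w+\hat w=2e^{-x}$. Since $w\ge0$, we have $\hat w\le\hat w(0)=2-\beta_A$, and hence

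$$
w(x)\ge\beta_A-2(1-e^{-x})\ge\beta_A-2x. \tag{A5}
$$

Now let $\psi$ be a quasi-periodic LLL field with period lattice $\Gamma$ and $N$ flux quanta per cell. For $\xi\in\Gamma/N$ define $A(\xi)=\int_{\rm cell}\bar\psi\,T_\xi\psi\,dA$. The density has the Fourier series

$$
|\psi(z)|^2=\frac1N\sum_\xi A(\xi)\,e^{-|\xi|^2/2}\,e^{\bar z\xi-z\bar\xi}. \tag{A6}
$$

The measure $\sum|A(\xi)|^2\delta_\xi$ is its own Fourier transform (Ref. [7], Sec. 2.2 and Proposition 4.5; see also Ref. [6]). In particular $\sum f|A|^2=\sum\hat f|A|^2$. Parseval's identity therefore gives

$$
\int_{\rm cell}|\psi|^4dA=\frac1N\sum_\xi e^{-|\xi|^2}|A(\xi)|^2=\frac1N\sum_\xi w(|\xi|^2)\,|A(\xi)|^2 . \tag{A7}
$$

We remark that the first equality settles the hexagonal cell with $N=2$ mentioned in Sec. IV. There $|A(\xi)|$ depends only on the class of $\xi$ modulo $\Gamma$. The values of $|A|^2$ on the three nonzero classes add to $A(0)^2$, by the same proposition, and rotation by $60^\circ$ permutes these classes. The quartic term thus depends only on the norm of $\psi$, and states with a double zero are among the ground states.

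In general, completing the square in $A(0)$ shows that the excess energy per cell is

$$
W_\Gamma\equiv\int_{\rm cell}\left(\tfrac12|\psi|^4-|\psi|^2\right)dA+\frac N{2\beta_A}
=\frac1{2N}\sum_\xi w(|\xi|^2)\left|A(\xi)-\frac N{\beta_A}\delta_{\xi,0}\right|^2 . \tag{A8}
$$

Up to this point we have followed Refs. [6,7]. We next extract from Eq. (A8) a local inequality which is independent of $N$.

**A local inequality.** Let $\ell_j(x)=e^{-x/2}L_j(x)$. These functions are orthonormal on $x\ge0$, and $\ell_j(0)=1$. Multiply Eq. (A6) by $e^{|z|^2}$ and compare the coefficients of $z^j\bar z^j$. This gives

$$
|v_j|^2=\frac1N\sum_\xi A(\xi)\,\ell_j(|\xi|^2).
$$

Suppose that $\kappa_j$ is a real sequence decreasing faster than any power, and that

$$
k(x)=\sum_j\kappa_j\ell_j(x)\quad\text{vanishes for }x>\tfrac14 . \tag{A9}
$$

By Eq. (A5), $w$ is bounded away from zero on the support of $k$. Moreover

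$$
\sum_j\kappa_j|v_j|^2-\frac{k(0)}{\beta_A}
=\frac1N\sum_\xi k(|\xi|^2)\left[A(\xi)-\frac N{\beta_A}\delta_{\xi,0}\right].
$$

The sums may be exchanged because $A$ is bounded and $\sum_\xi|\ell_j(|\xi|^2)|$ grows at most polynomially in $j$. By the Schwarz inequality and Eq. (A8), the square of this expression is at most $2W_\Gamma\,N^{-1}\sum_\xi k^2/w$.

To pass to the infinite lattice, first let $\phi$ be a finite sum of orbitals. Take $\Gamma=p\Lambda$ with $p$ an integer, and add to $\psi_A$ the magnetic translates of $\phi$ by $\Gamma$, with the boundary phases of $\psi_A$. As $p\to\infty$, Gaussian decay gives $W_\Gamma\to W(\phi)$ and convergence of each $v_j$. The fields are uniformly bounded, so $|v_j|\le C(1+j)^{1/4}$ and $\sum\kappa_j|v_j|^2$ converges as well. Finally, $N^{-1}\sum_\xi k^2/w$ is a Riemann sum. We conclude that $W(\phi)\ge0$ and

$$
\left(\sum_j\kappa_j|v_j|^2-\frac{k(0)}{\beta_A}\right)^2\le2I\,W(\phi),
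\qquad I=\int_0^{1/4}\frac{k(x)^2}{w(x)}\,dx. \tag{A10}
$$

By continuity these inequalities hold for every square-integrable LLL field $\phi$.

If in addition

$$
\kappa_j\le1\quad(j<n),\qquad\kappa_j\le0\quad(j\ge n), \tag{A11}
$$

then $\sum\kappa_j|v_j|^2\le s^2$. Provided $k(0)>0$, Eq. (10) follows with $s_0^2=k(0)/\beta_A$.

**Choice of the sequence.** We construct $\kappa_j$ from a band-limited minorant of an interval, in the manner of Beurling and Selberg [11]. Fix a real even Schwartz function $y(r)$ with frequencies in $[-\frac12,\frac12]$ and $\int y^2dr=1$. Define

$$
\Theta(r)=-\int_r^\infty r'\,y(r'+1)^2\,dr' .
$$

Then $\Theta\le0$ for $r\ge0$. For $r<0$, $\Theta$ decreases from its limit $\Theta(-\infty)=1$, so $\Theta\le1$ everywhere. Set

$$
G(r)=\Theta(r-R)+\Theta(-r-R)-1,\qquad\kappa_j=G(\sqrt j).
$$

The function $G$ is an even Schwartz function with frequencies in $[-1,1]$. Since $G(r)\le\Theta(r-R)$, condition (A11) holds.

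To verify Eq. (A9) we use finite propagation speed, as in Ref. [12]. The $\ell_j(|\xi|^2)$ are the radial eigenfunctions, with eigenvalues $j$, of

$$
\mathcal N=-\tfrac14\nabla_\xi^2+\tfrac14|\xi|^2-\tfrac12 .
$$

Because $\ell_j(0)=1$, the function $k(|\xi|^2)$ is $G(\sqrt{\mathcal N})$ applied to a point source at the origin. The operator $G(\sqrt{\mathcal N})$ is a superposition of the wave propagators $\cos(t\sqrt{\mathcal N})$ with $|t|\le1$. These waves travel at speed $\frac12$, so $k$ vanishes for $|\xi|>\frac12$.

It remains to estimate $k(0)$ and $I$. For $r\ge0$,

$$
|G(r)-1_{r<R}|+|G'(r)|\le C(1+|r-R|)^{-4}.
$$

There are $2m+1$ values of $j$ with $m\le\sqrt j<m+1$. Summing over $m$ gives

$$
k(0)=\sum_j\kappa_j=n+O(R),\qquad\int_0^\infty k^2dx=\sum_j\kappa_j^2=n+O(R).
$$

The Laguerre recurrence, together with $(j+1)(\sqrt{j+1}-\sqrt j)^2\le1$, gives

$$
\int_0^\infty xk^2dx=\sum_j(j+1)(\kappa_{j+1}-\kappa_j)^2
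\le\sum_j\ \sup_{\sqrt j\le r\le\sqrt{j+1}}G'(r)^2=O(R).
$$

Finally, Eq. (A5) implies $1/w\le1/\beta_A+3x$ for $0\le x\le\frac14$. Hence $I\le n/\beta_A+O(R)$. This proves Eq. (11) and completes the derivation of Eq. (12).
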